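\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[small]{titlesec}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Inv}{\mathfrak{P}}
\newcommand{\Spl}{\mathfrak{S}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\vf}{\varphi}
\newcommand{\vo}{\varphi_\circ}
\newcommand{\eo}{e_\circ}
\newcommand{\eps}{\varepsilon}
\newcommand{\cg}{c_{\mathrm{gap}}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

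\title{Magnetic double-wells:\\ A short proof of the absence of tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Fefferman, Shapiro and Weinstein that an exponentially small change of a radial well can switch off tunneling in a magnetic double-well. The perturbation is placed where first-order perturbation theory suffices.
\end{abstract}

\section{Introduction}

A particle in a symmetric double-well passes from one well to the other at a rate set by the gap between the two lowest eigenvalues. Without a magnetic field, this gap is exponentially small for deep wells but never zero \cite{Sim84,HS84}. In a weak field, two tunneling paths can cancel \cite{HS87}. In a strong constant field, the gap stays positive for deep, well-separated \emph{radial} wells \cite{FSW22,HK24,Mor24}.

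Fefferman, Shapiro and Weinstein discovered that an exponentially small non-radial perturbation of such a well can close the gap exactly. They announced this in \cite{FSW25a} and proved it in \cite[Theorem 1.1]{FSW25b}. Later, Buck, Fefferman, G\'omez-Serrano, Hayat, Shapiro and Weinstein \cite{BFG26} used steepest descent to construct one fixed well for which the gap closes along a sequence of couplings. Neither theorem contains the other. This paper gives a new proof of the first.

We work in $L^2(\RR^2)$. Let $\lambda>0$, $x^\perp=(-x_2,x_1)$ and $\calP=-\ii\nabla-\frac12\lambda x^\perp$. Given a single-well potential $v$ and $d=(d_1,0)$, the single-well and double-well Hamiltonians are
\[
 h=\calP^2+v(x),\qquad H=\calP^2+v(x+d)+v(-x+d).
\]
The inversion $(\Inv f)(x)=f(-x)$ commutes with $H$. Let $E_+$ and $E_-$ be the ground state energies of $H$ on the subspaces $L^2_+$ and $L^2_-$ of even and odd functions. Let $E_0\le E_1$ be the two lowest eigenvalues of $H$, with multiplicity. The \emph{splitting} and the \emph{signed splitting} are
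\[
 \Delta=E_1-E_0,\qquad \Spl=E_--E_+ .
\]
A state $f$ is moved to the two wells by magnetic translation \cite{Zak64} and inversion:
\begin{equation}\label{eq:LR}
 f^L(x)=\ee^{-\ii\lambda d_1x_2/2}f(x+d),\qquad f^R=\Inv f^L .
\end{equation}
If $h$ has a simple ground state energy $e$, with normalized eigenfunction $\vf$, the \emph{hopping coefficient} is
\[
 \rho=\ip{\vf^L}{(H-e)\vf^R}.
\]
It does not depend on the phase of $\vf$, and it is real because $(H-e)\Inv$ is symmetric.

\begin{thm}[Fefferman--Shapiro--Weinstein]\label{thm:main}
Let $v^\circ:\RR^2\to[-1,0]$ be a smooth radial well satisfying the hypotheses of Section~\ref{sec:radial}. For every sufficiently large $d_1$ there is a $\lambda_\star$ with the following property. For each $\lambda\ge\lambda_\star$ there is a continuous one-parameter family $\calF_\lambda$ of smooth, even potentials $v\le0$, supported in $\{|x|\le\frac23d_1+1\}$, such that:
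\begin{enumerate}
\item Every $v\in\calF_\lambda$ satisfies
\[
 \norm{v-\lambda^2v^\circ}_\infty+\operatorname{measure}\{v\ne\lambda^2v^\circ\}\le\ee^{-C\lambda},\qquad C=d_1/3 .
\]
\item \emph{No tunneling}: $\Delta=0$ for some $v\in\calF_\lambda$. For this $v$, the state $\vf^L$ stays in the left well for all time, up to an exponentially small error.
\item \emph{No hopping}: $\rho=0$ for some $v\in\calF_\lambda$.
\item \emph{Change of parity}: $\Spl$ changes sign along $\calF_\lambda$. The ground state of $H$ is even where $\Spl>0$ and odd where $\Spl<0$. Where $\Spl=0$, the ground eigenspace is two-dimensional and has a basis of one even and one odd function.
\end{enumerate}
\end{thm}

As in \cite{FSW25b}, the two wells are disjointly supported translates of each other.

\paragraph{Intuition behind the proof.}
We take from \cite{FSW25a,FSW25b} the idea of adding tiny bumps, called ``sophons'', to the radial well and sliding them vertically to rotate a magnetic phase. What changes is their position.

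Let $\vo(r)\approx\ee^{-\lambda r^2/4}$ be the radial ground state. Put a sophon of height $t$ at distance $D$ from its own well, on the way to the other one, and ignore its area. To first order it contributes $t\,\vo(D)\vo(2d_1-D)$, times a cosine, to the coupling of the wells. We want this to exceed two things: the crude bound $\vo(2d_1)$ on the unperturbed coupling, and the crude bound $(t\,\vo(D))^2$ on all higher-order effects. A suitable $t$ exists when
\[
 \vo(2d_1-D)^2\gg\vo(2d_1),\qquad\text{that is,}\qquad D>(2-\sqrt2)\,d_1 .
\]
We choose $D=\frac23d_1$. Then both $\Spl$ and $\rho$ can be read off from one explicit integral of the \emph{unperturbed} ground state.

\paragraph{Comparison with earlier work.}
In \cite{FSW25b} the sophons sit at $D=(2d_1)^{2/3}$, where the crude bounds fail. The proof there expands $\rho$ into twenty-five interaction integrals by means of the Landau resolvent kernel. It also uses the lower bound on radial hopping from \cite{FSW22}, decay estimates for the perturbed ground state, and a Schur complement reduction. None of these is needed here. Our examples are wider than those of \cite{FSW25b}, whose theorem places no condition on the width.

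The remaining tools are classical, and we include their proofs. They are an ODE comparison, the Temple--Kato estimate \cite{Tem28,Kat49}, and IMS localization (see \cite{Sim83}, and \cite{FKSW26} for its use in magnetic double-wells). Reduction to an interaction matrix with quadratic error goes back to \cite{HS84}. That a remote, tiny perturbation can dominate tunneling is familiar from the ``flea on the elephant'' \cite{JMS81,Sim85,EM25}, although there the perturbation breaks the symmetry.

\paragraph{Organization of this paper.}
Section~\ref{sec:roadmap} builds $\calF_\lambda$, states five propositions and deduces the theorem. Section~\ref{sec:implement} proves four of them. The appendices prove the fifth, a Gaussian bound on $\vo$, and the Temple--Kato estimate.

\paragraph{Notation and conventions.}
\begin{enumerate}
\item Dependence on $\lambda$ is suppressed. The norm $\norm{\cdot}$ is that of $L^2$, and inner products are antilinear in the first slot.
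\item \emph{Potentials} are moved without a phase: $q^L(x)=q(x+d)$ and $q^R(x)=q^L(-x)$. The unitary maps \eqref{eq:LR} commute with $\calP^2$. Hence they carry $\calP^2+q$ to $\calP^2+q^L$ and to $\calP^2+q^R$, respectively.
\end{enumerate}

\section{The proof of Theorem \ref{thm:main}}\label{sec:roadmap}

\subsection{Roadmap, Step 1: The radial well and its ground state}\label{sec:radial}

Let $v^\circ:\RR^2\to[-1,0]$ be smooth, radial and supported in $B_1(0)$. Put $U=\lambda^2v^\circ$, $h_\circ=\calP^2+U$ and $\eo=\inf\sigma(h_\circ)$. We assume that there are $C_1,\cg>0$ such that, for $\lambda\ge C_1$:
\begin{itemize}
\item[(H1)] $\eo$ is a simple eigenvalue with a normalized radial eigenfunction $\vo\ge0$;
\item[(H2)] $\eo\le0$;
\item[(H3)] the rest of $\sigma(h_\circ)$ lies in $[\eo+\cg,\infty)$.
\end{itemize}
These are the hypotheses (V1)--(V5) of \cite{FSW25b}, with the energy bound (V4) weakened to (H2).

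\begin{prop}[Gaussian bounds]\label{prop:gauss}
Let $\lambda\ge\max(C_1,2)$ and $r=|x|$. Then
\[
 \sqrt{2\pi r}\,\vo(x)\le\ee^{3\lambda-\lambda r^2/4}\quad(r>0),\qquad
 \sqrt{2\pi r}\,\vo(x)\ge\ee^{-\lambda r-\lambda r^2/4}\quad(r\ge1).
\]
\end{prop}

\subsection{Constants and parameters}

Set
\[
 \ell=d_1/3,\qquad \eps=\ee^{-\lambda\ell^2/2},\qquad \delta=\ee^{-\lambda\ell},\qquad \gamma=\cg/2,\qquad y_*=\frac{\pi}{\lambda d_1}.
\]
The family will be indexed by $y\in[0,y_*]$. We first take $\ell$ large, depending only on $\cg$, and then take $\lambda$ large. All estimates are uniform in $y$.

We write $A\lesssim B$ if $A\le\ee^{K\lambda\ell}B$ for an \emph{absolute} constant $K$ and all large $\lambda$. We write $A=\tO(B)$ if $|A|\lesssim B$. This notation absorbs fixed powers of $\lambda$, $\ell$, $\gamma$ and $\delta$. Only finitely many constants $K$ occur, and we take $\ell$ larger than $4K$ for each of them. Consequently
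\begin{equation}\label{eq:small}
 \tO(\eps)=o(1)\qquad\text{as }\lambda\to\infty .
\end{equation}
In this notation Proposition~\ref{prop:gauss} gives, for $k=1,2,3,4$,
\begin{equation}\label{eq:size}
 \vo(x)\lesssim\eps^{2k^2}\ \text{ if }|x|\ge2k\ell-1,\qquad
 \eps^{2k^2}\lesssim\vo(x)\ \text{ if }1\le|x|\le2k\ell+1 .
\end{equation}
Thus $\vo$ has size $\eps^2,\eps^8,\eps^{18},\eps^{32}$ at distance $2\ell,4\ell,6\ell,8\ell$ from the origin.

\subsection{Roadmap, Step 2: The family of wells}

Fix a smooth radial $\beta:\RR^2\to[0,1]$, supported in $B_1(0)$ and equal to $1$ on $B_{1/2}(0)$. With $\zeta=(2\ell,y)$, define
\[
 b(x)=\eps^7\beta(x/\delta),\qquad w(x)=b(x-\zeta)+b(x+\zeta),\qquad v=U-w .
\]
Let $\calF_\lambda$ consist of these potentials $v$, for $0\le y\le y_*$. For large $\lambda$ we have $y_*+\delta\le1$. So each $v$ is smooth, even, nonpositive and supported in $\{|x|\le2\ell+1\}$.

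The double-well Hamiltonian is
\[
 H=\calP^2+U^L+U^R-W,\qquad W=w^L+w^R,\qquad 0\le W\le\eps^7 .
\]
The two bumps of $w^L$ are centered at $z=(-\ell,y)$ and $z'=(-5\ell,-y)$, and those of $w^R$ at $-z$ and $-z'$; see Figure~\ref{fig:wells}.

\begin{figure}[h]
\centering
\begin{tikzpicture}[x=1.1cm,y=1cm]
 \draw[gray] (-5.7,0)--(5.7,0);
 \draw[thick] (-3,0) circle (0.4cm);
 \draw[thick] (3,0) circle (0.4cm);
 \node at (-3,0.75) {$U^L$};
 \node at (3,0.75) {$U^R$};
 \fill (-1,0.2) circle (2pt) node[above] {$z$};
 \fill (-5,-0.2) circle (2pt);
 \node at (-5,0.35) {$z'$};
 \fill (1,-0.2) circle (2pt);
 \node at (1,0.3) {$-z$};
 \fill (5,0.2) circle (2pt) node[above] {$-z'$};
 \foreach \p/\t in {-5/-5\ell,-3/-3\ell,-1/-\ell,1/\ell,3/3\ell,5/5\ell}
   \node at (\p,-0.8) {$\t$};
\end{tikzpicture}
\caption{The two radial wells and the four sophons (not to scale).}\label{fig:wells}
\end{figure}

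\subsection{Roadmap, Step 3: The unperturbed orbitals}

Put $T=H-\eo$. By the eigenvalue equation for $\vo$,
\begin{equation}\label{eq:T}
 T\vo^R=(U^L-W)\vo^R .
\end{equation}
We use the three numbers
\[
 s=\ip{\vo^L}{\vo^R},\qquad a=\ip{\vo^L}{T\vo^L}=\ip{\vo^R}{T\vo^R},\qquad J=\ip{\vo^L}{T\vo^R}.
\]
They are real, because $\Inv$, $T$ and $T\Inv$ are symmetric.

\begin{prop}[The orbitals are approximate eigenfunctions]\label{prop:orbitals}
We have
\[
 \norm{U^L\vo^R}\lesssim\eps^{18},\qquad \norm{W\vo^R}\lesssim\eps^9,\qquad |s|\lesssim\eps^9 .
\]
In particular, $\norm{T\vo^L}=\norm{T\vo^R}$, $|a|$ and $|J|$ are all $\lesssim\eps^9$.
\end{prop}

\begin{prop}[The first-order coupling]\label{prop:J}
There is a number $m=m(y)>0$ with $\eps^{17}\lesssim m$ such that
\[
 J=-2m\bigl(\cos(\lambda d_1y)+o(1)\bigr).
\]
\end{prop}

\subsection{Roadmap, Step 4: Splitting and hopping}

Both quantities are determined by $J$, up to the square of the error $\eps^9$ in Proposition~\ref{prop:orbitals}.

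\begin{prop}[Splitting]\label{prop:split}
In each of $L^2_\pm$, the spectrum of $H$ below $\eo+\gamma$ is the single simple eigenvalue $E_\pm$. Its normalized eigenfunction can be chosen so that $\norm{\Psi_\pm-(\vo^L\pm\vo^R)/\sqrt2}\lesssim\eps^9$. Moreover,
\[
 \Spl=-2J+\tO(\eps^{18}).
\]
\end{prop}

\begin{prop}[Hopping]\label{prop:hop}
The ground state energy of $h$ is simple and isolated, and $\vf$ can be chosen so that $\norm{\vf-\vo}\lesssim\eps^9$. The hopping coefficient is continuous in $y$, and
\[
 \rho=J+\tO(\eps^{18}).
\]
\end{prop}

\subsection{Roadmap, Step 5: Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part 1 holds because $\eps^7+2\pi\delta^2\le\ee^{-\lambda\ell}$.

Since $\eps^{17}\lesssim m$, an error $\tO(\eps^{18})$ is $o(m)$ by \eqref{eq:small}. Propositions~\ref{prop:J}--\ref{prop:hop} therefore give
\[
 \Spl=4m\bigl(\cos(\lambda d_1y)+o(1)\bigr),\qquad
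 \rho=-2m\bigl(\cos(\lambda d_1y)+o(1)\bigr).
\]
So $\Spl>0>\rho$ at $y=0$, and $\Spl<0<\rho$ at $y=y_*$. The map $y\mapsto W$ is continuous in $L^\infty$, so $E_\pm$ and $\Spl$ are continuous in $y$, as is $\rho$. Hence each of $\Spl$ and $\rho$ has a zero in $(0,y_*)$. This proves part 3.

By Proposition~\ref{prop:split}, the spectrum of $H$ below $\eo+\gamma$ consists of $E_+$ and $E_-$, with eigenfunctions $\Psi_+$ and $\Psi_-$. This gives part 4 and $\Delta=|\Spl|$. At a zero of $\Spl$ we thus have $\Delta=0$, and $(\Psi_++\Psi_-)/\sqrt2$ is an eigenfunction of energy $E_0$. It lies within $\tO(\eps^9)$ of $\vo^L$, and hence of $\vf^L$. Therefore
\[
 \sup_{t\in\RR}\norm{\ee^{-\ii t(H-E_0)}\vf^L-\vf^L}\lesssim\eps^9,
\]
which completes part 2.
\end{proof}

\section{Implementation of the roadmap of Section \ref{sec:roadmap}}\label{sec:implement}

Let $G(x)=\vo(x+d)\vo(x-d)$. This function is even and nonnegative, and by \eqref{eq:LR},
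\begin{equation}\label{eq:product}
 \overline{\vo^L(x)}\,\vo^R(x)=\ee^{\ii\lambda d_1x_2}\,G(x).
\end{equation}

\subsection{The orbitals; proof of Proposition \ref{prop:orbitals}}

We have $|x-d|\ge6\ell-1$ on $\supp U^L$, and $|x-d|\ge2\ell-1$ on $\supp W$. Both sets have area at most $\pi$. So \eqref{eq:size} gives $\norm{U^L\vo^R}\lesssim\eps^{18}$ and $\norm{W\vo^R}\lesssim\eps^7\eps^2$.

For the overlap, use Proposition~\ref{prop:gauss} and $|x+d|^2+|x-d|^2=2|x|^2+2d_1^2$:
\[
 |s|\le\int G\le\frac{\ee^{6\lambda}}{2\pi}\,\ee^{-\lambda d_1^2/2}\int\frac{\ee^{-\lambda|x|^2/2}}{\sqrt{|x+d|\,|x-d|}}\dif x .
\]
The last integral is bounded by an absolute constant, since its integrand is at most $\ee^{-|x|^2/2}(|x+d|^{-1}+|x-d|^{-1})$. Also $\ee^{-\lambda d_1^2/2}=\eps^9$. The remaining assertions follow from \eqref{eq:T} and inversion symmetry. \qed

\subsection{The first-order coupling; proof of Proposition \ref{prop:J}}

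By \eqref{eq:T}, \eqref{eq:product} and $w^R(x)=w^L(-x)$,
\[
 J=\ip{\vo^L}{U^L\vo^R}-2\int\bigl(b(x-z)+b(x-z')\bigr)\,G(x)\cos(\lambda d_1x_2)\dif x .
\]
The first term is $\tO(\eps^{18})$. Points of $B_\delta(z')$ are at distances $2\ell$ and $8\ell$ from $-d$ and $d$, up to an error of at most $1$. So the bump at $z'$ contributes $\tO(\eps^{7+2+32})$.

On $B_\delta(z)$ the two distances are $2\ell$ and $4\ell$, so $\eps^{2+8}\lesssim G$ there. Since $b(x-z)=\eps^7$ on $B_{\delta/2}(z)$, the number
\[
 m:=\int b(x-z)\,G(x)\dif x
\]
satisfies $\eps^{17}\lesssim m$. Finally, $|\cos(\lambda d_1x_2)-\cos(\lambda d_1y)|\le\lambda d_1\delta=o(1)$ on $B_\delta(z)$. Hence
\[
 J=-2m\bigl(\cos(\lambda d_1y)+o(1)\bigr)+\tO(\eps^{18}),
\]
and the last term is $o(m)$ by \eqref{eq:small}. \qed

\subsection{The splitting; proof of Proposition \ref{prop:split}}

We first check that each parity sector has a gap. Let $\theta(x_1)$ equal $0$ for $x_1\le-\ell$, equal $\pi/2$ for $x_1\ge\ell$, and be linear in between. Put $\chi_L=\cos\theta$ and $\chi_R=\sin\theta$, so that $\chi_R(x)=\chi_L(-x)$ and $|\theta'|\le1/\ell$. Expanding $\calP(\chi f)=\chi\calP f-\ii f\nabla\chi$ gives the IMS formula
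\[
 \norm{\calP f}^2=\norm{\calP(\chi_Lf)}^2+\norm{\calP(\chi_Rf)}^2-\norm{\theta'f}^2 .
\]
Since $\chi_\alpha=1$ on $\supp U^\alpha$ for $\alpha=L,R$, we obtain, in the sense of forms,
\[
 \ip{f}{Tf}\ge\sum_{\alpha=L,R}\ip{\chi_\alpha f}{(\calP^2+U^\alpha-\eo)\chi_\alpha f}-(\ell^{-2}+\eps^7)\norm f^2 .
\]
Suppose that $f\in L^2_\pm$ obeys the single linear condition $\chi_Lf\perp\vo^L$. By parity, also $\chi_Rf\perp\vo^R$. Then (H1) and (H3) give
\[
 \ip f{Tf}\ge(\cg-\ell^{-2}-\eps^7)\norm f^2\ge\gamma\norm f^2 .
\]

Now consider the unit vectors $\psi_\pm=(\vo^L\pm\vo^R)/\sqrt{2(1\pm s)}\in L^2_\pm$. By Proposition~\ref{prop:orbitals}, $\norm{T\psi_\pm}\lesssim\eps^9$. We may therefore apply Lemma~\ref{lem:temple} to $T$ on $L^2_\pm$. It gives the assertions about the spectrum and about $\Psi_\pm$, and also
\[
 E_\pm-\eo=\frac{a\pm J}{1\pm s}+\tO(\eps^{18})=a\pm J+\tO(\eps^{18}).
\]
The second equality holds because $a$, $J$ and $s$ are $\tO(\eps^9)$. Subtracting the two formulas gives $\Spl=-2J+\tO(\eps^{18})$. \qed

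\subsection{The hopping coefficient; proof of Proposition \ref{prop:hop}}

On the orthogonal complement of $\vo$, the form of $h-\eo$ is at least $\cg-\eps^7\ge\gamma$. Also
\[
 \norm{(h-\eo)\vo}=\norm{w^R\vo^R}\le\norm{W\vo^R}\lesssim\eps^9 .
\]
By Lemma~\ref{lem:temple}, the spectrum of $h$ below $\eo+\gamma$ is one simple eigenvalue $e$, and for a suitable phase of $\vf$,
\begin{equation}\label{eq:close}
 |e-\eo|\lesssim\eps^9,\qquad\norm{\vf-\vo}\lesssim\eps^9 .
\end{equation}
Since $(H-e)\vf^R=v^L\vf^R$, we have $\rho=\ip{\vf^L}{v^L\vf^R}$. The potential $v$ is continuous in $y$ with values in $L^\infty$. Hence so is, in operator norm, the Riesz projection onto $\vf$, and thus $\rho$ is continuous in $y$.

Replacing $\vf$ by $\vo$ in the definition of $\rho$ causes only a quadratic error. Indeed, by self-adjointness,
\[
 \rho-\ip{\vo^L}{(H-e)\vo^R}
 =\ip{\vf^L-\vo^L}{(H-e)\vf^R}+\ip{(H-e)\vo^L}{\vf^R-\vo^R}.
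\]
All four vectors on the right have norm $\lesssim\eps^9$. This follows from \eqref{eq:close}, Proposition~\ref{prop:orbitals} and
\begin{align*}
 \norm{(H-e)\vf^R}=\norm{v^L\vf^R}&\le\norm{U^L\vo^R}+\norm{W\vo^R}+\lambda^2\norm{\vf-\vo},\\
 \norm{(H-e)\vo^L}&\le\norm{T\vo^L}+|e-\eo| .
\end{align*}
Therefore $\rho=J+(\eo-e)s+\tO(\eps^{18})=J+\tO(\eps^{18})$. \qed

\appendix

\section{Gaussian bounds for the radial ground state}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
On radial functions, $\calP^2=-\nabla^2+\lambda^2r^2/4$. So $u(r)=\sqrt{2\pi r}\,\vo\ge0$ satisfies
\[
 u''=\Bigl(\frac{\lambda^2r^2}4+U-\eo-\frac1{4r^2}\Bigr)u,\qquad\int_0^\infty u^2\dif r=1 .
\]
Since $\vo$ is real, $|\calP\vo|^2=|\nabla\vo|^2+\frac14\lambda^2r^2\vo^2$. Hence $u'$ and $ru$ belong to $L^2(1,\infty)$.

For $j=0,1$, put $S_j=\lambda(r^2/4+jr)$ and $F_j=\ee^{-S_j}(u'+S_j'u)$. Then
\[
 (\ee^{S_j}u)'=\ee^{2S_j}F_j,\qquad
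 F_j'=\ee^{-S_j}\Bigl[U-\eo+\frac\lambda2-\frac1{4r^2}-j\lambda^2(r+1)\Bigr]u .
\]
For $j=0$ the bracket is nonnegative on $[1,\infty)$, because $U=0$ there and $\eo\le0$. For $j=1$ it is nonpositive on $(0,\infty)$, because $U\le0$ and the Landau bound $\calP^2\ge\lambda$ gives $\eo\ge\lambda-\lambda^2$. Thus each $F_j$ is monotone and square integrable on $[1,\infty)$, and so tends to $0$ at infinity. It follows that $F_0\le0$ on $[1,\infty)$ and $F_1\ge0$ on $(0,\infty)$.

In terms of $g=\ee^{\lambda r^2/4}u$, this says that $g$ is nonincreasing on $[1,\infty)$ and $\ee^{\lambda r}g$ is nondecreasing on $(0,\infty)$. With $M=\ee^\lambda g(1)$ we conclude that
\[
 g(r)\le M\quad(r>0),\qquad g(r)\ge M\ee^{-\lambda r}\quad(r\ge1).
\]
The normalization now gives
\[
 M^2\ee^{-6\lambda}\le\int_1^2u^2\dif r\le1\le M^2\int_0^\infty\ee^{-\lambda r^2/2}\dif r\le M^2 .
\]
So $1\le M\le\ee^{3\lambda}$, and both bounds follow.
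\end{proof}

\section{The Temple--Kato estimate}

\begin{lem}\label{lem:temple}
Let $A$ be self-adjoint and bounded below, and let $\gamma>0$. Suppose that $\ip f{Af}\ge\gamma\norm f^2$ on a subspace of codimension at most one in the domain of $A$. Let $\psi$ be a unit vector with $\kappa:=\norm{A\psi}\le\gamma/2$. Then the spectrum of $A$ below $\gamma$ is one simple eigenvalue $\mu$. For a suitable normalized eigenvector $\Psi$,
\[
 |\mu|\le\kappa,\qquad\norm{\Psi-\psi}\le2\kappa/\gamma,\qquad|\mu-\ip\psi{A\psi}|\le2\kappa^2/\gamma .
\]
\end{lem}

\begin{proof}
By the min-max principle, the spectral subspace of $(-\infty,\gamma)$ has dimension at most one. Since $\norm{A\psi}=\kappa$, the spectrum meets $[-\kappa,\kappa]$. This gives $\mu$.

Write $\psi=c\Psi+\eta$ with $\eta\perp\Psi$, choosing the phase of $\Psi$ so that $c\ge0$. Then $\gamma\norm\eta\le\norm{A\eta}\le\kappa$. Since $0\le1-c\le1-c^2=\norm\eta^2\le\norm\eta$, we get $\norm{\Psi-\psi}\le2\norm\eta\le2\kappa/\gamma$. Finally,
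\[
 |\ip\psi{A\psi}-\mu|=|\ip\eta{(A-\mu)\eta}|\le2\kappa\norm\eta\le2\kappa^2/\gamma.\qedhere
\]
\end{proof}

\end{document}
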